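\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\dS}{\mathcal A_{\rm dS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\hS}{\widehat S}
\newcommand{\Sd}{S_{\rm dyn}}
\newcommand{\Sg}{S_{\rm gen}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dd}{\mathrm d}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}

\title{A FLUCTUATION THEOREM FOR THE\\ DYNAMICAL ENTROPY OF HORIZONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

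\begin{abstract}
\noindent We prove a fluctuation theorem for the growth of entropy between arbitrary cuts of a Killing horizon. To each cut we associate an entropy observable in the gravitational algebra, and we measure any finite number of these observables in sequence. In the type $\mathrm{II}_\infty$ algebra the outcomes obey an exact fluctuation relation between any two cuts. Their mean increment is exactly the increment of the dynamical entropy $(1-v\partial_v)\Sg$, so that the relation refines the quantum null energy condition. This holds for every faithful state of finite relative entropy. In the type $\mathrm{II}_1$ algebra of de Sitter space each increment has the same law in the semiclassical limit. The main tool is an exact chain rule for relative entropy along the horizon, which holds although there is no vacuum preserving conditional expectation.
\end{abstract}

\tableofcontents

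\section{Introduction}

Fluctuation theorems turn the second law of thermodynamics into an identity between probabilities. It is natural to look for such a refinement of the second law of horizons \cite{IOZ}. Gravitational algebras make the question precise. In perturbative quantum gravity the observables outside a black hole, or in the static patch of de Sitter space, form an algebra of type $\mathrm{II}$ \cite{Witten,CLPW}. States then have density matrices, and entropy becomes an observable.

Cirafici \cite{Review,Cir} applied the two-time measurement scheme to the de Sitter algebra. In his protocol $-\log\rho$ is measured before and after a unitary evolution. For a discrete model of the spectrum and a time reversal invariant state he finds
\be\label{old}
\mathbf P_t(-\bar s)=e^{-t\bar s}\,\mathbf P_t(\bar s).
\ee
Unitary evolution conserves the von Neumann entropy, so the mean of this distribution is not an increase of that entropy. Two recent works go further. Lin and Mondal \cite{LM} evolve the state by a quantum channel on a fixed crossed product. Their two-time relation gives a second law, up to clock corrections, if the channel is unital. Basso \cite{Basso} derives fluctuation relations for the total boost energy of a unitary excitation of the horizon vacuum.

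The second law proved by Wall \cite{Wall} concerns a different process. The state is fixed, and the algebra of accessible fields shrinks as a cut of the horizon moves to the future. To our knowledge no fluctuation theorem with genuine probabilities is known for this process. The general theorem for channels of \cite{KK} uses complex quasiprobabilities. There are two obstacles. No vacuum preserving conditional expectation relates the algebras of two cuts, and a measurement at one cut could disturb the fields which determine the entropy at the next.

In this note we overcome both. Given a state and cuts $0=b_0<b_1<\dots<b_n$, we construct entropy observables whose successive sharp measurements give outcomes $s_0,\dots,s_n$. In the type $\mathrm{II}_\infty$ algebra we show that, for all $i<j$ and $r>0$,
\be\label{main}
\begin{gathered}
\big\langle e^{-(s_j-s_i)}\big\rangle=1,\qquad
\langle s_j-s_i\rangle=\Sd(b_j)-\Sd(b_i),\\
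\mathrm{Prob}\Big(\max_{k<j}s_k\ge s_j+r\Big)\le e^{-r}.
\end{gathered}
\ee
Here $\Sd=(1-v\partial_v)\Sg$ is the quantum dynamical entropy of Hollands, Wald and Zhang \cite{HWZ}, whose second law is the quantum null energy condition (QNEC). We assume no discrete spectrum, time reversal symmetry or relaxation channel. In de Sitter space we recover the law of each increment and the tail bound in the semiclassical limit.

The first relation in \eqref{main}, for the first and last measurement, only uses the cyclicity of the trace. The work lies in computing the mean and in reaching the intermediate cuts. Both rest on the state of maximum entropy compatible with the fields beyond a cut. This coarse graining is due to Engelhardt and Wall \cite{EW}. Its quantum version was studied by Bousso, Chandrasekaran and Shahbazi-Moghaddam \cite{BCS}, who approached it by the cocycle flow of \cite{CF} and left open whether a limiting state exists. The resemblance between this coarse graining and the dynamical entropy was noted in \cite{FS}, and \cite{MP} relates the dynamical entropy to type $\mathrm{II}$ entropy through a flux. We show that on the exterior algebra the maximum is attained by a unique normal state. This state obeys an exact chain rule, and it is prepared by the entropy measurement itself.

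Section \ref{sec:hor} fixes the setting. Section \ref{sec:mod} constructs the coarse grained state, and Section \ref{sec:grav} introduces the entropy observables. The fluctuation theorems are derived in Section \ref{sec:ft}. The Appendix gives an independent proof of the one step for which we quote a recent result on the QNEC.

\section{Horizons and entropy}\label{sec:hor}

In this Section we state our assumptions and recall the two entropies attached to a cut.

\subsection{Cuts of a Killing horizon}

Let $\cA$ be the von Neumann algebra of the quantum fields in the black hole exterior or in the static patch. It acts on a separable Hilbert space $\cH$. The Hartle--Hawking or Bunch--Davies vector $\Omega$ is cyclic and separating. We write $\omega$ for its state, $K=-\log\Delta_\Omega$ for its modular Hamiltonian and $J$ for its modular conjugation.

We assume that there is a unitary group $U(v)=e^{ivP}$ with
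\be
P\ge0,\qquad P\Omega=0,\qquad \cA_v:=U(v)\cA U(v)^\dagger\subset\cA\quad(v\ge0).
\ee
This is the usual algebraic description of a Killing horizon \cite{SV,CF,FS}. The number $v$ is an affine parameter which vanishes on the bifurcation surface, and $\cA_v$ describes the fields which have not crossed the horizon before the cut $v$. Borchers' theorem \cite{Bor} gives
\be\label{bor}
e^{itK}Pe^{-itK}=e^{2\pi t}P,\qquad JPJ=P.
\ee
We set $\alpha_t=\Ad e^{itK}$ and $\gamma_v=\Ad U(v)$, so that $\alpha_t(\cA_v)=\cA_{e^{2\pi t}v}$. The modular Hamiltonian of $\cA_v$ is $K_v=U(v)KU(v)^\dagger$. As in every unitary representation of the affine group, it is the closure of $K-2\pi vP$ on $\cD=\dom K\cap\dom P$, and the group preserves $\cD$.

\subsection{Generalized and dynamical entropy}

All states below are normal. For a state $\chi$ on $\cA$, let $D_\chi(v)$ be the Araki relative entropy $S(\chi\Vert\omega)$ computed on $\cA_v$. Throughout the paper $\vp$ is a fixed faithful state with $S(\vp\Vert\omega)<\infty$, and $D=D_\vp$.

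The QNEC was proved in this setting, under energy assumptions, in \cite{CF,HL}. Faulkner \cite[Theorem 1]{Fau} has shown that if $D_\chi(0)<\infty$, then $D_\chi$ is convex on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. We use this once, in Section \ref{sec:transl}. The Appendix shows that it can be avoided if $D'$ is read as the right derivative.

At leading order in $G$ the Raychaudhuri equation gives $\Sg(v)=-D(v)$, up to a constant independent of the cut \cite{Wall,FS}. We take this identification from the literature and drop the constant. The dynamical entropy \cite{HWZ} is then
\be\label{sdyn}
\Sd(v)=-D(v)+vD'(v),\qquad \Sd(0)=-D(0).
\ee
Since $\dd\Sd=v\,\dd D'$, it is nondecreasing exactly when the QNEC holds.

\section{Modular theory and coarse graining}\label{sec:mod}

In this Section we work with the field algebra only. We fix a cut $b>0$ and call a state \emph{compatible} if it agrees with $\vp$ on $\cA_b$.

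\subsection{Some standard results}

We use the following facts \cite{Araki,OP}. Relative entropy is jointly weakly lower semicontinuous, decreases under normal unital completely positive maps, and satisfies $\Vert\chi-\psi\Vert^2\le2S(\chi\Vert\psi)$. If $\psi$ is faithful, the states dominated by a multiple of $\psi$ are norm dense and have finite entropy relative to $\psi$.

Let $\chi,\psi$ be faithful, with $\chi$ represented by the vector $\xi$. The relative modular operator $\Delta_{\psi|\chi}$ is associated with the closure of the form $a\xi\mapsto\psi(aa^\dagger)$. We denote by $\nu_{\chi,\psi}$ the spectral measure of $-\log\Delta_{\psi|\chi}$ in $\xi$, and write $u_t^{\psi,\chi}=[D\psi:D\chi]_{-t}\in\cA$ for the Connes cocycle. Then
\be\label{nu}
\int e^{it\sigma}\dd\nu_{\chi,\psi}=\chi(u^{\psi,\chi}_t),\qquad
\int\sigma\,\dd\nu_{\chi,\psi}=S(\chi\Vert\psi).
\ee
The modular flow $\alpha^\psi_t=\Ad u_t^{\psi,\omega}\circ\alpha_t$ preserves $\psi$. Its fixed points form the centralizer of $\psi$, which consists of the $x$ with $\psi(xa)=\psi(ax)$ for all $a$. If faithful states converge in norm to a faithful state, their vectors in the natural cone converge, the relative modular operators converge in the strong resolvent sense, and the cocycles converge strongly; see also \cite[Section 2]{HL}.

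For $z>0$ we have the variational formula \cite{Kos}
\be\label{kos}
G_z(\chi,\psi):=\int\frac{\dd\nu_{\chi,\psi}(\sigma)}{1+ze^\sigma}
=\inf_{a\in\cA}\Big\{\chi\big((1-a)^\dagger(1-a)\big)+z^{-1}\psi(aa^\dagger)\Big\}.
\ee

Finally, each $h=h^\dagger\in\cA$ defines a faithful positive functional $\omega^h$, characterized by $\Delta_{\omega^h|\omega}=e^{-(K-h)}$. The function $\log\omega^h(1)=\max_\chi\{\chi(h)-S(\chi\Vert\omega)\}$ is convex in $h$, with derivative $\omega^h/\omega^h(1)$. If $\omega^h(1)=1$, then for every state $\chi$
\be\label{pert}
S(\chi\Vert\omega^h)=S(\chi\Vert\omega)-\chi(h).
\ee

\subsection{The state of maximum entropy}

Maximizing the generalized entropy at the bifurcation surface means minimizing $S(\,\cdot\,\Vert\omega)$. As in the classical theory of information projections \cite{Csi}, we first impose finitely many constraints.

Let $\delta=i[P,\cdot\,]$, defined on the operators $a$ for which $v\mapsto\gamma_v(a)$ is differentiable in norm. Choose self-adjoint $x_1,x_2,\dots$ whose span is $\sigma$-weakly dense in $\cA_b$, each of the form $\int k(v)\gamma_v(a)\dd v$ with $a\in\cA_b$ and $k\in C_c^\infty(0,\infty)$. They belong to $\dom\delta$. Let $X_n$ be the real span of $1,x_1,\dots,x_n$.

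The concave function $h\mapsto\vp(h)-\log\omega^h(1)$ on $X_n$ is unchanged when a constant is added to $h$. If $h$ is not a constant, faithfulness gives $\vp(h)<\max\operatorname{spec}h$. Some state $\chi$ of finite relative entropy then has $\chi(h)>\vp(h)$, so the function tends to $-\infty$ along the ray through $h$. It therefore has a maximum $h_n$, which we normalize so that $\psi_n=\omega^{h_n}$ is a state. The derivative vanishes at $h_n$, which means that $\psi_n=\vp$ on $X_n$. By \eqref{pert},
\be\label{finite}
S(\chi\Vert\psi_n)=S(\chi\Vert\omega)-S(\psi_n\Vert\omega)\qquad\text{if }\chi=\vp\text{ on }X_n.
\ee
Taking $\chi=\psi_m$ with $m\ge n$, and then $\chi=\vp$, shows that $S(\psi_n\Vert\omega)$ increases to a limit $L_b\le S(\vp\Vert\omega)$ and that $\psi_n$ is a Cauchy sequence in norm. Its limit $\vp_b$ is compatible.

Lower semicontinuity gives $S(\vp_b\Vert\omega)\le L_b$, and \eqref{finite} with $\chi=\vp_b$ gives the opposite inequality. Hence
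\be\label{lim}
S(\vp_b\Vert\omega)=L_b,\qquad S(\vp_b\Vert\psi_n)\to0.
\ee
For every compatible $\chi$, lower semicontinuity in \eqref{finite} also gives
\be\label{ineq}
S(\chi\Vert\vp_b)\le S(\chi\Vert\omega)-S(\vp_b\Vert\omega).
\ee
Thus $\vp_b$ is the unique minimizer. It is faithful, because $\vp$ is faithful and $S(\vp\Vert\vp_b)<\infty$.

\subsection{An exact chain rule}\label{sec:chain}

With infinitely many constraints an inequality like \eqref{ineq} can be strict, even classically \cite{Csi}. We now show that on a horizon it is an equality.

For $h\in\cA_b$ the cocycle $u_t=e^{it(K-h)}e^{-itK}$ solves
\be\label{dyson}
u_t=1-i\int_0^tu_s\,\alpha_s(h)\,\dd s.
\ee
Since $\alpha_s(\cA_b)\subset\cA_b$ for $s\ge0$, the Dyson series gives $u_t\in\cA_b$ for $t\ge0$. We apply this to $h_n$ and take the strong limit:
\be\label{half}
u_t^{\vp_b,\omega}\in\cA_b\qquad\text{for all }t\ge0.
\ee
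Half of the real line is enough, because relative entropy is determined by a one-sided derivative of the cocycle.

Let us say that a family of unitaries $w_t$ has \emph{slope} $m\in\mathbb R$ in a unit vector $\xi$ if $\langle\xi,w_t\xi\rangle=1+imt+o(t)$ as $t\downarrow0$. In that case $w_t^\dagger$ has slope $-m$, and
\be
\Vert(w_t-1)\xi\Vert^2=\Vert(w_t^\dagger-1)\xi\Vert^2=2-2\operatorname{Re}\langle\xi,w_t\xi\rangle=o(t).
\ee
If $w_t'$ also has a slope, the Cauchy--Schwarz inequality gives $\langle\xi,(w_t-1)(w'_t-1)\xi\rangle=o(t)$. Slopes therefore add under products.

By \eqref{nu}, $u_t^{\psi,\chi}$ has slope $S(\chi\Vert\psi)$ in the state $\chi$ whenever this number is finite. Let $\chi$ be faithful and compatible, with $S(\chi\Vert\omega)<\infty$. Then $S(\chi\Vert\vp_b)<\infty$ by \eqref{ineq}, and
\[
u_t^{\vp_b,\omega}=u_t^{\vp_b,\chi}\,(u_t^{\omega,\chi})^\dagger
\]
has slope $S(\chi\Vert\vp_b)-S(\chi\Vert\omega)$ in $\chi$. In the state $\vp_b$ it has slope $-S(\vp_b\Vert\omega)$. By \eqref{half} the two states give it the same expectation value for $t\ge0$. The slopes coincide, that is
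\be\label{chain}
S(\chi\Vert\omega)=S(\chi\Vert\vp_b)+S(\vp_b\Vert\omega).
\ee

\subsection{Perturbed translations}\label{sec:transl}

To compute $L_b$ we show that a perturbation localized beyond the cut has its own translation symmetry. Let $h=h^\dagger\in\cA_b\cap\dom\delta$, let $\psi=\omega^h$ be a state, and put $H=K-h$. Define the bounded self-adjoint operator
\be
Q=-\int_0^\infty e^{-2\pi s}\,\alpha_s^\psi(\delta h)\,\dd s.
\ee
It lies in $\cA_b$, since $\delta h\in\cA_b$ and $\alpha_s^\psi(\cA_b)\subset\cA_b$ for $s\ge0$.

For $t\ge0$, equation \eqref{dyson} implies
\[
\gamma_v(u_t)u_t^\dagger-1=-i\int_0^t\gamma_v(u_s)\big(\gamma_v\alpha_s(h)-\alpha_s(h)\big)u_s^\dagger\,\dd s.
\]
We use $\gamma_v\alpha_s=\alpha_s\gamma_{e^{-2\pi s}v}$, divide by $v$ and let $v\to0$. This shows that $u_t\in\dom\delta$, so that $u_t$ and $u_t^\dagger$ preserve $\dom P$, and that
\be\label{uPu}
u_tPu_t^\dagger=P+i\,\delta(u_t)u_t^\dagger
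=P+\int_0^te^{-2\pi s}\alpha_s^\psi(\delta h)\,\dd s
=P-Q+e^{-2\pi t}\alpha_t^\psi(Q).
\ee
Together with $e^{itH}=u_te^{itK}$ and \eqref{bor}, this gives
\be\label{newbor}
e^{itH}(P-Q)e^{-itH}=e^{2\pi t}(P-Q)
\ee
for $t\ge0$, and hence for all $t$.

Set $V(v)=e^{iv(P-Q)}=w_vU(v)$ and $\gamma^\psi_v=\Ad V(v)$. For $v\ge0$ the Dyson series gives $w_v\in\cA_b$. Thus $\gamma^\psi_v$ maps $\cA$ onto $\cA_v$ when $0\le v\le b$. Moreover $\psi\circ\gamma^\psi_v=\psi$ for such $v$, by Mautner's argument. Indeed \eqref{newbor} gives
\[
\psi\circ\gamma^\psi_v-\psi=\big(\psi\circ\gamma^\psi_{e^{-2\pi t}v}-\psi\big)\circ\alpha^\psi_{-t},
\]
and the norm of the right side tends to zero as $t\to\infty$, because $\psi$ is a vector state.

Fix $0\le v\le b$. For $a\in\cA$ we have $V(v)a\Omega=y\Omega$ with $y=\gamma^\psi_v(a)w_v$. As $a$ runs over $\cA$, $y$ runs over $\cA_v$, and $\psi(yy^\dagger)=\psi(aa^\dagger)$. Therefore $V(v)$ carries the operator $\Delta_{\psi|\omega}$ of $\cA$ to that of $\cA_v$. Minus the logarithm of the latter is
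\be\label{VHV}
V(v)HV(v)^\dagger=\overline{H-2\pi v(P-Q)}=K_v-(h-2\pi vQ),
\ee
where the closure is taken on $\cD$. So on $\cA_v$ the state $\psi$ is the perturbation of $\omega$ by $h-2\pi vQ$. By \eqref{pert}, for every state $\chi$,
\be\label{affine}
S(\chi\Vert\psi)_{\cA_v}=D_\chi(v)-\chi(h)+2\pi v\,\chi(Q),\qquad0\le v\le b.
\ee

Now take $\psi=\psi_n$ and $\chi=\vp_b$. The left side tends to zero by \eqref{lim} and monotonicity. Hence on $[0,b]$ the function $D_{\vp_b}$ is a pointwise limit of affine functions, and is itself affine. On $[b,\infty)$ it equals $D$. By \cite{Fau} it is differentiable at $b$, and so
\be\label{tangent}
D_{\vp_b}(v)=D(b)+(v-b)D'(b),\qquad0\le v\le b.
\ee
At $v=0$ this reads $L_b=-\Sd(b)$.

\subsection{Relaxation}

The last property we need is that the modular flow of $\psi=\vp_b$ drives every compatible state $\chi$ to $\psi$. Let $a\in\cA$ and $v>0$. By \eqref{half}, $\alpha_t^\psi(\gamma_va)\in\cA_b$ for large $t$, and then $\chi(\alpha_t^\psi\gamma_va)=\psi(\gamma_va)$. Put $y=a-\gamma_va$. For any state $\chi'\le C\psi$ the Cauchy--Schwarz inequality gives
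\[
\limsup_{t\to\infty}|\chi(\alpha_t^\psi a)-\psi(a)|
\le2\Vert a\Vert\,\Vert\chi-\chi'\Vert+(1+\sqrt C)\,\psi(y^\dagger y)^{1/2}.
\]
Letting first $v\to0$ and then $\chi'\to\chi$, we find $\chi(\alpha^\psi_ta)\to\psi(a)$. In particular $\chi$ and $\psi$ agree on the fixed points of the flow.

Let us collect these results, with the convention $\vp_0=\vp$.

\begin{theorem}\label{thm:cg}
For each $b>0$, among the states which agree with $\vp$ on $\cA_b$ there is a unique minimizer $\vp_b$ of $S(\,\cdot\,\Vert\omega)$. It is faithful, and $S(\vp_b\Vert\omega)=-\Sd(b)$. Every state which agrees with $\vp$ on $\cA_b$ agrees with $\vp_b$ on the centralizer of $\vp_b$. For $0\le b<c$,
\be\label{remainder}
\Sd(c)-\Sd(b)=S(\vp_b\Vert\vp_c).
\ee
\end{theorem}

Equation \eqref{remainder} is the chain rule \eqref{chain} at the cut $c$, applied to $\chi=\vp_b$. It expresses the integrated QNEC, $\int_b^cv\,\dd D'\ge0$, as the positivity of a relative entropy. The QNEC is saturated between two cuts exactly when their coarse grained states coincide.

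\section{Entropy observables in gravitational algebras}\label{sec:grav}

In this Section we recall the two gravitational algebras and define sharp measurements of observables with continuous spectrum.

\subsection{The black hole algebra}

Let $q$ be the position operator on $L^2(\mathbb R)$, let $p=-i\,\dd/\dd q$, and set $\pi(a)=e^{ipK}ae^{-ipK}$. The crossed product $\hA$ is generated by $\pi(\cA)$ and the bounded functions of $q$. For a black hole, $-q$ is the fluctuation of the mass in units of the temperature \cite{Witten}.

We need the following standard facts \cite[Chapters X and XII]{Tak}. Each faithful state $\psi$ on $\cA$ defines a self-adjoint operator $\hS_\psi$ affiliated with $\hA$ by
\be\label{Shat}
e^{it\hS_\psi}=\pi(u_t^{\psi,\omega})\,e^{-itq},
\ee
and this group implements $\alpha^\psi_t$ on $\pi(\cA)$. There is a faithful normal semifinite trace, independent of $\psi$, with
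\be\label{trace}
\Tr\big(k(\hS_\psi)\,\pi(a)\big)=\psi(a)\int k(s)\,e^s\,\dd s
\ee
whenever $k(s)e^s$ is integrable. The dual automorphisms $\theta_r$, which send $q$ to $q-r$, satisfy
\be\label{dual}
\theta_r(\hS_\psi)=\hS_\psi+r,\qquad\Tr\circ\,\theta_r=e^{-r}\Tr,
\ee
and their fixed point algebra is $\pi(\cA)$.

For a probability density $g$, the operator $\rho=g(\hS_\psi)e^{-\hS_\psi}$ is a density matrix which induces $\psi$ on the fields. So $\hS_\psi$ is the entropy observable $-\log\rho$ with the clock contribution $-\log g$ removed. We take $\hS_{\vp_b}$ as the \emph{entropy observable of the cut} $b$. By \eqref{half} and \eqref{Shat}, it is built from $q$ and from fields beyond the cut.

\subsection{The de Sitter algebra}

In de Sitter space $q$ is the energy of the observer in units of the temperature. The algebra is $\dS=\Pi\hA\Pi$ with $\Pi=\Theta(q)$, and $\Tr\Pi=1$ \cite{CLPW}.

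Fix a unit vector $f\in L^2(\mathbb R_+)$ which is nonzero almost everywhere, and let $f_\ep(q)=\sqrt\ep f(\ep q)$. Semiclassical vectors have the form $W_\ep\xi=\xi\otimes f_\ep$ with $\ep$ small. The maps
\be
T_\ep(y)=W_\ep^\dagger yW_\ep,\qquad\iota(a)=\Pi\,\pi(a)\,\Pi
\ee
go from $\dS$ to $\cA$ and from $\cA$ to $\dS$. Both are normal, unital and completely positive. The Fourier transform $\tilde f_\ep$ concentrates at $p=0$ as $\ep\to0$, so
\be\label{intertwine}
\Vert\pi(a)W_\ep\xi-W_\ep a\xi\Vert^2=\int|\tilde f_\ep(p)|^2\,\Vert(\alpha_p(a)-a)\xi\Vert^2\,\dd p\longrightarrow0.
\ee
In particular $T_\ep\iota(a)\to a$ strongly.

We denote by $\rho^\ep_\psi$ the density matrix of the semiclassical state $\psi\circ T_\ep$. Comparing with \eqref{trace} on the operators $\pi(a)k(q)$ gives $\rho_\omega^\ep=|f_\ep(q)|^2e^q$. This operator has no kernel, so $T_\ep$ is faithful. Hence $\rho^\ep_\psi$ has no kernel when $\psi$ is faithful.

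\subsection{Sharp measurements}

Let $S$ be self-adjoint and affiliated with one of these algebras, with $\Tr1_B(S)<\infty$ for bounded Borel sets $B$. There is then a unique trace preserving normal conditional expectation $E$ onto the operators which commute with $S$. The sharp measurement of $S$ is the instrument
\be
\cI(B)\,y=1_B(S)\,E(y).
\ee
For a discrete spectrum this is the projection postulate used in \cite{Review}. In general it is the limit of projective measurements with dyadic bins of vanishing width, by the reverse martingale theorem. The map $\cI(B)$ is symmetric with respect to the trace, so it acts in the same way on observables and on density matrices.

Suppose that $S_0,\dots,S_n$ are measured in this order, starting from $\rho$. The outcomes have a joint law on $\mathbb R^{n+1}$, given on product sets by $\Tr(\cI_n(B_n)\cdots\cI_0(B_0)\rho)$ \cite{DL}. Replacing $\rho$ by the identity defines a $\sigma$-finite measure
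\be
\mu(B_0\times\dots\times B_n)=\Tr\big(\cI_n(B_n)\cdots\cI_0(B_0)1\big)=\Tr\big(\cI_0(B_0)\cdots\cI_n(B_n)1\big).
\ee
The \emph{reversed protocol} measures $S_n,\dots,S_0$. In both protocols we call $s_j$ the outcome of $S_j$, and we set $\sigma_j=s_j-s_{j-1}$. If the forward protocol starts from a density matrix $k(S_0)$ and the reversed one from $k'(S_n)$, their laws are
\be\label{laws}
\dd\mathbf P=k(s_0)\,\dd\mu,\qquad\dd\mathbf P^R=k'(s_n)\,\dd\mu.
\ee
For $k(s)=k'(s)=e^{-s}$ this gives $\dd\mathbf P^R=e^{-(s_n-s_0)}\dd\mathbf P$. The relation \eqref{old} is the case where $n=1$, $S_1$ is the time translate of $S_0$, and time reversal identifies the two protocols.

\section{Stochastic thermodynamics of horizons}\label{sec:ft}

In this Section we measure the entropy observables of the cuts $0=b_0<b_1<\dots<b_n$. We abbreviate $\phi_j=\vp_{b_j}$.

\subsection{Fluctuation theorem for the black hole}

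We take $S_j=\hS_{\phi_j}$. The initial state is any density matrix $\rho$ on $\hA$ which induces $\vp$ on the fields. It need not be semiclassical.

To begin with we determine how a measurement changes the state of the fields. By \eqref{dual} and its uniqueness, the conditional expectation $E_j$ commutes with $\theta_r$. Hence $E_j\pi(a)=\pi(\mathcal E_ja)$ for some $\mathcal E_ja\in\cA$. Since $E_j\pi(a)$ commutes with $S_j$, the operator $\mathcal E_ja$ lies in the centralizer of $\phi_j$. Moreover $\phi_j\circ\mathcal E_j=\phi_j$ by \eqref{trace}. For $j\ge1$ the state $\phi_{j-1}$ agrees with $\vp$ on $\cA_{b_j}$, so Theorem \ref{thm:cg} gives
\[
\phi_{j-1}(\mathcal E_ja)=\phi_j(\mathcal E_ja)=\phi_j(a).
\]
By induction,
\be\label{prepare}
\Tr\big((E_j\cdots E_0\rho)\,\pi(a)\big)=\phi_j(a).
\ee
Averaged over outcomes, the measurement performs exactly the coarse graining, and it changes no expectation value of the fields beyond the cut. A related loss of memory was found in \cite{BBJPP} under ergodicity assumptions. Here their role is played by \eqref{half}.

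Next we show that the increments only depend on the state of the fields. Let $F$ be a bounded Borel function of $\sigma_{i+1},\dots,\sigma_n$, and let $Y_F\in\hA$ be its integral against the operator valued measure $\cI_i(B_i)\cdots\cI_n(B_n)1$. The automorphism $\theta_r$ shifts all outcomes by the same amount, so it fixes $Y_F$. Therefore $Y_F=\pi(a_F)$ for some $a_F\in\cA$. Since $E_iY_F=Y_F$, equation \eqref{prepare} gives
\be\label{consistent}
\langle F\rangle=\phi_i(a_F).
\ee
Thus the increments after the cut $b_i$ have the same law as in the protocol which starts at $b_i$, from any density matrix inducing $\phi_i$. Later measurements do not affect earlier outcomes, so we may also stop at any cut $b_j$. The same argument shows that the increments of a reversed protocol only depend on its initial state on the fields.

We may now choose convenient initial states. For the cuts $b_i,\dots,b_j$ we start the forward protocol from $g(S_i)e^{-S_i}$ and the reversed one from $g(S_j)e^{-S_j}$. By \eqref{dual}, the corresponding measure $\mu$ is multiplied by $e^r$ when all outcomes are shifted by $r$. By \eqref{trace}, its marginal in $s_i$ is $e^{s_i}\dd s_i$. Hence
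\[
\dd\mu=e^{s_i}\,\dd s_i\;\dd\nu_{ij}(\sigma_{i+1},\dots,\sigma_j)
\]
for a probability measure $\nu_{ij}$. By \eqref{laws}, the forward increments have law $\nu_{ij}$, and in the reversed protocol the same variables have law
\be\label{DFT}
\dd\nu_{ij}^R=e^{-(\sigma_{i+1}+\dots+\sigma_j)}\,\dd\nu_{ij}.
\ee

For two consecutive cuts, \eqref{Shat} gives $e^{-itS_{j-1}}e^{itS_j}=\pi(u_{-t}^{\phi_j,\phi_{j-1}})^\dagger$. Using \eqref{trace} and \eqref{nu} we find
\be\label{char}
\langle e^{it\sigma_j}\rangle=\Tr\big(g(S_{j-1})e^{-S_{j-1}}\,e^{-itS_{j-1}}e^{itS_j}\big)=\int e^{it\sigma}\,\dd\nu_{\phi_{j-1},\phi_j}.
\ee
The mean of $\sigma_j$ is therefore $S(\phi_{j-1}\Vert\phi_j)$, which is given by \eqref{remainder}.

Finally we adapt the martingale argument of classical stochastic thermodynamics \cite{NRJ}. Fix $j$ and $r>0$. For $i<j$ let $C_i$ be the event that $i$ is the largest index below $j$ with $s_i\ge s_j+r$. These events are disjoint, and $C_i$ only depends on $\sigma_{i+1},\dots,\sigma_j$. The measure $\nu^R_{ij}$ is a marginal of $\nu^R_{0j}$, because the reversed protocol reaches the earlier cuts last. By \eqref{DFT},
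\be\label{max}
\sum_{i<j}\mathrm{Prob}(C_i)=\sum_{i<j}\nu_{ij}(C_i)\le e^{-r}\sum_{i<j}\nu^R_{0j}(C_i)\le e^{-r}.
\ee
We have proved our main result.

\begin{theorem}\label{thm:bh}
Let $\rho$ be a density matrix on $\hA$ which induces a faithful state $\vp$ with $S(\vp\Vert\omega)<\infty$. Measure $\hS_{\vp_{b_0}},\dots,\hS_{\vp_{b_n}}$ in this order. Then $\sigma_j$ has law $\nu_{\phi_{j-1},\phi_j}$. Between any two cuts $b_i<b_j$ the detailed relation \eqref{DFT} holds, where the reversed protocol starts from any density matrix inducing $\phi_j$. The three relations \eqref{main} hold.
\end{theorem}

The measured entropy can decrease in a single run. However, the probability that any earlier reading exceeds the present one by $r$ is at most $e^{-r}$, no matter how many cuts are used. On average the readings follow $\Sd$ at every cut, and Jensen's inequality applied to \eqref{main} returns the QNEC.

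If the centralizer of $\phi_i$ is trivial, $Y_F$ is a multiple of the identity. The operator associated with $1_B(s_i)F$ is $1_B(S_i)Y_F$, so the increments after $b_i$ are then independent of $s_0,\dots,s_i$.

\subsection{Fluctuation theorem in de Sitter space}

In $\dS$ there is no dual action, and we use the entropy observables of \cite{Review}. We set $\rho_j=\rho^\ep_{\phi_j}$ and $S_j=-\log\rho_j$. The forward protocol starts from the semiclassical state $\rho_0$ and the reversed one from $\rho_n$. By \eqref{laws}, for every $\ep$,
\be\label{dSFT}
\dd\mathbf P^R=e^{-(s_n-s_0)}\,\dd\mathbf P.
\ee
It remains to identify this law as $\ep\to0$.

Consider first two faithful states $\chi,\psi$ on $\cA$. Starting from $\rho^\ep_\chi$, measure $-\log\rho_\chi^\ep$ and then $-\log\rho^\ep_\psi$. The difference of the outcomes has characteristic function $\Tr\big((\rho^\ep_\chi)^{1+it}(\rho^\ep_\psi)^{-it}\big)$, so its law is $\nu_{\chi T_\ep,\psi T_\ep}$. The Schwarz inequality for $T_\ep$ and $\iota$, inserted in \eqref{kos}, gives
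\[
G_z(\chi,\psi)\le G_z(\chi T_\ep,\psi T_\ep)\le G_z(\chi T_\ep\iota,\psi T_\ep\iota).
\]
As an infimum of continuous functions, $G_z$ is weakly upper semicontinuous. By \eqref{intertwine} the middle term then tends to $G_z(\chi,\psi)$. The constants and the functions $(1+ze^\sigma)^{-1}$ span a dense subspace of $C[-\infty,\infty]$, by uniqueness of the Stieltjes transform, so the laws converge. Relative entropy obeys the reversed inequalities and is lower semicontinuous, so it converges as well:
\be\label{conv}
\nu_{\chi T_\ep,\psi T_\ep}\to\nu_{\chi,\psi}\ \text{ weakly},\qquad
S(\chi T_\ep\Vert\psi T_\ep)\to S(\chi\Vert\psi).
\ee

Next we prove the analog of \eqref{prepare}. Let $\eta_j=\Vert E_j\cdots E_0\rho_0-\rho_j\Vert_1$. Then $\eta_0=0$ and $\eta_j\le\eta_{j-1}+\Vert E_j\rho_{j-1}-\rho_j\Vert_1$. The last norm equals $(\phi_{j-1}-\phi_j)(T_\ep y_\ep)$ for a contraction $y_\ep\in\dS$ which commutes with $\rho_j$. For all $a\in\cA$ we therefore have
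\[
\phi_jT_\ep\big(y_\ep\,\iota(a)\big)=\phi_jT_\ep\big(\iota(a)\,y_\ep\big).
\]
Let $x$ be a $\sigma$-weak limit point of $T_\ep y_\ep$ as $\ep\to0$. By \eqref{intertwine} this identity becomes $\phi_j(xa)=\phi_j(ax)$. So $x$ is in the centralizer of $\phi_j$, and $\phi_{j-1}(x)=\phi_j(x)$ by Theorem \ref{thm:cg}. This holds for every limit point, and the unit ball is compact. We conclude that $\eta_j\to0$.

It follows that the probability of any event involving $s_i,\dots,s_n$ differs by at most $\eta_i$ from its value in the protocol started from $\rho_i$. To the latter we can apply \eqref{conv}, and also \eqref{dSFT} as in \eqref{max}. This proves the following.

\begin{theorem}\label{thm:ds}
In the de Sitter algebra the relation \eqref{dSFT} holds for every $\ep$. As $\ep\to0$, the averaged state after the $j$-th measurement approaches $\rho_j$ in trace norm. The law of $\sigma_j$ converges weakly to $\nu_{\phi_{j-1},\phi_j}$, whose mean is $\Sd(b_j)-\Sd(b_{j-1})$, and
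\be
\limsup_{\ep\to0}\ \mathrm{Prob}\Big(\max_{k<j}s_k\ge s_j+r\Big)\le e^{-r}.
\ee
For the two-time protocol which starts from $\rho_i$ and measures $S_i$ and $S_j$, with $i<j$, the mean of $s_j-s_i$ converges to $\Sd(b_j)-\Sd(b_i)$.
\end{theorem}

The limiting mean is also a difference of von Neumann entropies. Assume that $\int|f|^2\big(q+\big|\log|f|\big|\big)\dd q<\infty$. All the states $\psi T_\ep$ give $q$ the same distribution, and $\rho^\ep_\omega$ is a function of $q$. Hence $S(\rho^\ep_\omega)-S(\rho^\ep_\psi)=S(\psi T_\ep\Vert\omega T_\ep)$, and \eqref{conv} reproduces the entropy formula of \cite{CLPW}. With Theorem \ref{thm:cg} it gives
\be
S(\rho_j)-S(\rho_i)\longrightarrow\Sd(b_j)-\Sd(b_i).
\ee

\subsection{An example}

As an illustration, take a chiral current on the horizon in a coherent state. Let its expectation value be $F\in C_c^\infty(0,\infty)$, normalized so that $\langle T_{vv}\rangle=F^2$. Then $D(b)=2\pi\int_b^\infty(v-b)F^2\dd v$ \cite{CLR}, and so
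\[
\Sd(b)=-2\pi\int_b^\infty vF^2\,\dd v.
\]
The coherent state with profile $F\,1_{v>b}$ is compatible and has relative entropy $-\Sd(b)$. By uniqueness it is $\vp_b$: the coarse graining deletes the part of the wave which has already crossed the horizon.

Each $\vp_b$ is the image of $\omega$ under an automorphism, so its centralizer is trivial, and the increments in Theorem \ref{thm:bh} are independent. Put $F_{bc}(k)=\int_b^cF(v)\,v^{ik/2\pi}\dd v$. The states $\vp_b$ and $\vp_c$ differ by a displacement of the thermal mode of Killing frequency $k$, with squared amplitude $|F_{bc}(k)|^2/\pi k$. The usual Gaussian formula for displaced thermal modes (compare \cite{Basso}) gives, for consecutive cuts $b<c$,
\be
\log\langle e^{it\sigma}\rangle=\int_0^\infty\frac{|F_{bc}(k)|^2}{\pi k}\Big((\cos kt-1)\coth\frac k2+i\sin kt\Big)\dd k.
\ee
The mean is $2\pi\int_b^cv\langle T_{vv}\rangle\dd v$. This is the Killing energy crossing between the two cuts, divided by the temperature.

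\section{Conclusions}

We have obtained a fluctuation theorem whose mean is the growth of horizon entropy between two finite cuts. The entropy which appears is the dynamical one. Theorem \ref{thm:cg} explains why: $\Sd(b)$ is the largest entropy of a state compatible with the fields beyond the cut. The generalized entropy $\Sg(b)$ is strictly larger whenever $D'(b)\ne0$, and then no compatible state attains it.

The result has some limitations. As in \cite{Review}, the measurements are ideal and the observables depend on the state. We have not shown that they can be implemented in finite proper time. In de Sitter space we have identified the limit of each increment and proved the tail bound, but we have not proved convergence of the full joint law. Finally, we have assumed a thermal reference state with half-sided translations, which excludes the nonequilibrium steady states discussed in \cite{Review}. It would be interesting to extend \eqref{chain} to the reference weights of \cite{Fau}, which are expected to describe evaporating black holes.

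\appendix

\section{The slope of the coarse grained entropy}

In this Appendix we prove the convexity of $D$ and equation \eqref{tangent}, with $D'$ the right derivative, without using \cite{Fau}. Let $\ell$ be the affine function which equals $D_{\vp_b}$ on $[0,b]$, so that $\ell(b)=D(b)$. We first show that $D\ge\ell$ on $[0,\infty)$. We use the sum rule and the cocycle flow of Ceyhan and Faulkner \cite{CF}, which are elementary for the states $\psi=\omega^h$ of Section \ref{sec:transl}.

The vector $\Psi$ of $\psi$ in the natural cone is annihilated by $\widetilde K=K-h+JhJ$, and $e^{it\widetilde K}=u_t\,Ju_tJ\,e^{itK}$. Put $\widetilde P=P-Q-JQJ$. Equation \eqref{uPu} and its conjugate by $J$ give $e^{it\widetilde K}\widetilde Pe^{-it\widetilde K}=e^{2\pi t}\widetilde P$. The spectral measure of $\widetilde P$ in $\Psi$ is thus scale invariant, hence concentrated at zero. In particular $\Psi\in\cD$.

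The vectors $\xi_s=V(b)e^{isH}V(b)^\dagger\Psi$ also lie in $\cD$. They induce $\psi$ on $\cA_b$, because by \eqref{VHV} the unitary in front of $\Psi$ implements the modular flow of $\psi$ on $\cA_b$. By \eqref{newbor},
\be\label{energy}
\langle\xi_s,P\xi_s\rangle=\psi(Q)+e^{-2\pi s}\langle\Psi,(P-Q)\Psi\rangle.
\ee

Let $v\ge b$, and let $\Delta$ and $u_t^{(v)}$ be $\Delta_{\psi|\omega}$ and $u_t^{\psi,\omega}$ for the algebra $\cA_v$. By Section \ref{sec:chain}, $\Delta^{-it}=u^{(v)}_te^{itK_v}$ has slope $\langle\xi_s,K_v\xi_s\rangle-D_\psi(v)$ in $\xi_s$. On the other hand, $\Delta^{-1}$ is the relative modular operator of $\Omega$ and $\xi_s$ for the commutant $\cA_v'$ \cite{Araki}. The spectral measure of $\log\Delta$ in $\xi_s$ therefore satisfies $\langle e^{-\sigma}\rangle\le1$. Its mean is the relative entropy $\bar D(v)$ of $\xi_s$ with respect to $\Omega$ on $\cA'_v$.

If a characteristic function is differentiable at zero, the symmetrically truncated means converge to its slope \cite{Pit}. Since the negative tail is integrable, $\bar D(v)$ is finite and
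\[
D_\psi(v)-\bar D(v)=\langle\xi_s,(K-2\pi vP)\xi_s\rangle.
\]
The function $\bar D$ is nondecreasing, so $D_\psi(b)-D_\psi(v)\le2\pi(v-b)\langle\xi_s,P\xi_s\rangle$. We let $s\to\infty$ in \eqref{energy} and use \eqref{affine} at the cut $b$ with $\chi=\psi$. The result is
\be\label{right}
D_\psi(v)\ge\psi(h)-2\pi v\,\psi(Q),\qquad v\ge b,
\ee
while \eqref{affine} gives equality for $0\le v\le b$.

We now pass to the limit along $\psi_n$. Frullani's integral gives $S(\chi\Vert\omega)=\int_0^\infty\big((1+z)^{-1}-G_z(\chi,\omega)\big)\dd z/z$. Hence for faithful $\chi$ of finite relative entropy
\[
D_\chi(0)-D_\chi(v)=\int_0^\infty\big(G_z(\chi,\omega)_{\cA_v}-G_z(\chi,\omega)_{\cA}\big)\frac{\dd z}z.
\]
The integrand is nonnegative by \eqref{kos}. It converges along $\psi_n\to\vp_b$, by strong resolvent convergence. Since $D_{\psi_n}(0)\to D_{\vp_b}(0)$, Fatou's lemma gives $\limsup D_{\psi_n}(v)\le D_{\vp_b}(v)$. With lower semicontinuity we get $D_{\psi_n}(v)\to D_{\vp_b}(v)$ for every $v\ge0$. The affine functions in \eqref{right} then converge to $\ell$, and $D(v)\ge\ell(v)$ for $v\ge b$.

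For $v\le b$, let $Q_n$ be the operator $Q$ associated with $h_n$. Applying \eqref{affine} to $\chi=\vp$ and to $\chi=\vp_b$ gives
\[
D(v)\ge\vp(h_n-2\pi vQ_n)=\vp_b(h_n-2\pi vQ_n)\longrightarrow\ell(v).
\]
So $D$ has a supporting line at every $b>0$, and it is convex. The slope of this line is $m_b=(D(b)-L_b)/b$.

Finally, $L_c\le L_b$ for $c>b$, since there are fewer constraints. Each $h_n$ lies in $\cA_c$ when $c>b$ is close enough to $b$. For such $c$, \eqref{pert} gives $L_c\ge\vp(h_n)=S(\psi_n\Vert\omega)$. Thus $L_c\to L_b$ and $m_c\to m_b$ as $c\downarrow b$. Slopes of supporting lines at $c\downarrow b$ converge to the right derivative at $b$. Hence $m_b=D'(b)$, which is \eqref{tangent}.

\begin{thebibliography}{99}

\bibitem{IOZ} S.~Iso, S.~Okazawa and S.~Zhang, \emph{Non-equilibrium fluctuations of black hole horizons}, arXiv:1008.1184.
\bibitem{Witten} E.~Witten, \emph{Gravity and the crossed product}, arXiv:2112.12828.
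\bibitem{CLPW} V.~Chandrasekaran, R.~Longo, G.~Penington and E.~Witten, \emph{An algebra of observables for de Sitter space}, arXiv:2206.10780.
\bibitem{Review} M.~Cirafici, \emph{Gravitational algebras and applications to nonequilibrium physics}, arXiv preprint, December 2024.
\bibitem{Cir} M.~Cirafici, \emph{Fluctuation theorems, quantum channels and gravitational algebras}, arXiv:2408.04219.
\bibitem{LM} F.-L.~Lin and S.~Mondal, \emph{The generalized second law from fluctuation theorems in a quantum reference frame}, arXiv:2611.29415.
\bibitem{Basso} M.~L.~W.~Basso, \emph{Modular fluctuation relations on local causal horizons}, arXiv:2611.33384.
\bibitem{Wall} A.~C.~Wall, \emph{A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices}, Phys. Rev. D 85 (2012) 104049.
\bibitem{KK} H.~Kwon and M.~S.~Kim, \emph{Fluctuation theorems for a quantum channel}, Phys. Rev. X 9 (2019) 031029.
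\bibitem{HWZ} S.~Hollands, R.~M.~Wald and V.~G.~Zhang, \emph{The entropy of dynamical black holes}, arXiv:2402.00818.
\bibitem{EW} N.~Engelhardt and A.~C.~Wall, \emph{Decoding the apparent horizon: a coarse-grained holographic entropy}, arXiv:1706.02038.
\bibitem{BCS} R.~Bousso, V.~Chandrasekaran and A.~Shahbazi-Moghaddam, \emph{Ignorance is cheap: from black hole entropy to energy-minimizing states in QFT}, arXiv:1906.05299.
\bibitem{CF} F.~Ceyhan and T.~Faulkner, \emph{Recovering the QNEC from the ANEC}, arXiv:1812.04683.
\bibitem{FS} T.~Faulkner and A.~J.~Speranza, \emph{Gravitational algebras and the generalized second law}, arXiv:2405.00847.
\bibitem{MP} A.~Mondal and K.~Prabhu, \emph{Perturbative semiclassical entropy of dynamical black holes}, arXiv:2603.02320.
\bibitem{SV} S.~J.~Summers and R.~Verch, \emph{Modular inclusion, the Hawking temperature, and quantum field theory in curved spacetime}, Lett. Math. Phys. 37 (1996) 145.
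\bibitem{Bor} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. 143 (1992) 315.
\bibitem{HL} S.~Hollands and R.~Longo, \emph{A new proof of the QNEC}, arXiv:2503.04651.
\bibitem{Fau} T.~Faulkner, \emph{Proof of the QNEC, without assumptions and under a weight}, arXiv:2611.11920.
\bibitem{Araki} H.~Araki, \emph{Relative entropy for states of von Neumann algebras II}, Publ. RIMS 13 (1977) 173; H.~Araki and T.~Masuda, \emph{Positive cones and $L_p$-spaces for von Neumann algebras}, Publ. RIMS 18 (1982), Appendix C.
\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993, Chapters 5 and 12.
\bibitem{Kos} H.~Kosaki, \emph{Relative entropy of states: a variational expression}, J. Operator Theory 16 (1986) 335.
\bibitem{Csi} I.~Csisz\'ar, \emph{I-divergence geometry of probability distributions and minimization problems}, Ann. Probab. 3 (1975) 146.
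\bibitem{Tak} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.
\bibitem{DL} E.~B.~Davies and J.~T.~Lewis, \emph{An operational approach to quantum probability}, Commun. Math. Phys. 17 (1970) 239.
\bibitem{BBJPP} T.~Benoist, L.~Bruneau, V.~Jak\v si\'c, A.~Panati and C.-A.~Pillet, \emph{A note on two-times measurement entropy production and modular theory}, arXiv:2310.10582.
\bibitem{NRJ} I.~Neri, \'E.~Rold\'an and F.~J\"ulicher, \emph{Statistics of infima and stopping times of entropy production and applications to active molecular processes}, Phys. Rev. X 7 (2017) 011019.
\bibitem{CLR} R.~Longo, \emph{Entropy distribution of localised states}, arXiv:1809.03358; F.~Ciolli, R.~Longo and G.~Ruzzi, \emph{The information in a wave}, arXiv:1906.01707.
\bibitem{Pit} E.~J.~G.~Pitman, \emph{On the derivatives of a characteristic function at the origin}, Ann. Math. Statist. 27 (1956) 1156.

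\end{thebibliography}
\end{document}
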